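\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Perturbed $\alpha$-Dirac-harmonic maps into general targets]{Perturbed $\alpha$-Dirac-harmonic maps from closed surfaces into general targets}
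\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jost and Zhu obtained a perturbed $\alpha$-Dirac-harmonic map with nonzero spinor in each homotopy class of maps from a closed spin surface to a nonpositively curved manifold, provided that $\alpha\le2$ and that the growth rate $\mu$ of the perturbation lies in a window depending on $\alpha$. We extend this result to all $\alpha>1$ and to the whole subcritical range $2<\mu<4$. For even perturbations we find infinitely many such solutions in each class, and we show that no assumption on the closed target is needed if $\mu>4\alpha/(2\alpha-1)$. We also reach the case $\alpha=1$, for target surfaces of nonpositive curvature and, if the perturbation is large, for all closed targets with $\pi_2=0$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The Dirichlet energy of maps $\phi:M\to N$ from a closed surface to a closed Riemannian manifold is conformally invariant, and it narrowly fails to satisfy the Palais-Smale condition. Sacks and Uhlenbeck \cite{SU} restored compactness by passing to the $\alpha$-energy $E^\alpha(\phi)=\frac12\int_M(1+|d\phi|^2)^\alpha$ with $\alpha>1$. Letting $\alpha\to1$, they found a harmonic map in every homotopy class when $\pi_2(N)=0$.

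Chen, Jost, Li and Wang \cite{CJLW} coupled the map to a spinor $\psi$ with values in $\phi^*TN$, and called the critical points of the resulting action Dirac-harmonic maps. This action is unbounded in both directions, and every harmonic map with $\psi=0$ is critical for it. The problem is therefore to find \emph{nontrivial} solutions, by which we always mean solutions with $\psi\not\equiv0$. Such solutions have been obtained from index theory \cite{AG}, and recently from closed curves in the target when the domain is a torus \cite{JZ2}. To apply min-max methods, one adds a superquadratic term to the action. This was done for curves by Isobe \cite{I1} and by Isobe and Maalaoui \cite{IM}, where large and even perturbations already play a special role, and for maps into flat tori by Isobe \cite{I2}.

For surfaces and curved targets, the best min-max result that we know is due to Jost and Zhu \cite{JZ}. It concerns the functional
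\begin{equation}\label{L}
\cL^\alpha(\phi,\psi)=\frac12\int_M(1+|d\phi|^2)^\alpha+\frac12\int_M\la\psi,\slashed D\psi\ra-\int_MF(\phi,\psi),
\end{equation}
whose critical points are the perturbed $\alpha$-Dirac-harmonic maps. We call them solutions for short. Here $F$ is a $C^1$ function on the bundle over $M\times N$ with fibers $\Sigma_xM\otimes T_yN$, and the following conditions are understood to hold uniformly on $M\times N$.

\medskip
\noindent(F1) \ $|F_\psi|\le C(1+|\psi|^{p-1})$ for some $p\in(2,4)$.

\noindent(F2) \ $0<\mu F\le\la F_\psi,\psi\ra$ whenever $|\psi|\ge R_1$, for some $\mu>2$ and $R_1>0$.

\noindent(F3) \ $|F_\phi|\le C(1+|\psi|^q)$ for some $q<4$.

\noindent(F4) \ $F\ge0$.

\noindent(F5) \ $F=o(|\psi|^2)$ as $\psi\to0$.
\medskip

Let $m_\theta$ be the minimum of $E^\alpha$ in a homotopy class $\theta\in[M,N]$. According to \cite[Theorem 1.1 and Corollary 1.2]{JZ}, if (F1)--(F5) hold and
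\begin{equation}\label{window}
1<\alpha\le2,\qquad \frac{4\alpha}{3\alpha-2}\le\mu\le p\le\frac34\mu+1,
\end{equation}
then $\cL^\alpha$ has a critical value above $m_\theta$, and the corresponding solution is nontrivial when $N$ has nonpositive curvature. The window \eqref{window} shrinks to the point $\mu=4$ as $\alpha\to1$. We replace it by the condition

\medskip
\noindent(C) \ $|F_\psi|^2=o\big(|\psi|^2\la F_\psi,\psi\ra\big)$ as $|\psi|\to\infty$,
\medskip

\noindent which is of a type familiar from strongly indefinite problems \cite{D} and does not involve $\alpha$. It follows from \eqref{window}. It also holds, with no relation between $\mu$ and $p$, if $F$ depends on $\psi$ only through $|\psi|$, or if $|F_{\psi\psi}|\le C(1+|\psi|^{p-2})$; see Lemma \ref{lem:C}.

In all our statements, $M$ is a closed connected spin surface, $N$ is a closed Riemannian manifold, and $\theta\in[M,N]$ is arbitrary.

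\begin{thm}\label{thm:A}
Let $\alpha>1$, and let $F$ satisfy {\rm(F1)--(F5)} and {\rm(C)}. Then there is a solution $(\phi,\psi)$ with $\phi\in\theta$ and $\cL^\alpha(\phi,\psi)>m_\theta$.
\end{thm}

\begin{cor}\label{cor:A}
If, in addition, $N$ has nonpositive curvature, then this solution is nontrivial.
\end{cor}

For a general target, a critical value above $m_\theta$ may just be the energy of another $\alpha$-harmonic map. Our main result overcomes this difficulty for perturbations with the following symmetry.

\medskip
\noindent(S) \ $F$ is even in $\psi$ and of class $C^2$, and its second derivatives grow at most polynomially in $|\psi|$.
\medskip

\noindent Evenness is automatic if $F$ is invariant under the structure group ${\rm Spin}(2)$, which contains $-1$.

\begin{thm}\label{thm:B}
Let $\alpha>1$, and let $F$ satisfy {\rm(F1)--(F5)}, {\rm(C)} and {\rm(S)}.
\begin{enumerate}
\item If $\mu>\frac{4\alpha}{2\alpha-1}$, then for every $N$ there are nontrivial solutions $(\phi_k,\psi_k)$ with $\phi_k\in\theta$ and $\cL^\alpha(\phi_k,\psi_k)\to\infty$.
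\item If $N$ has nonpositive curvature, the same holds for every $\mu>2$.
\item If $F>0$ for $\psi\ne0$, then for every $N$ and every $\mu>2$ there is $t_0$ such that, for $t\ge t_0$, the problem with perturbation $tF$ has a nontrivial solution with $\phi\in\theta$.
\end{enumerate}
\end{thm}

For example, $F=|\psi|^\mu$ satisfies all our conditions when $2<\mu<4$. Part (1) then applies to every closed target as soon as $\alpha>\mu/(2\mu-4)$. The solutions are regular in this whole range; compare \cite[Theorem 1.3]{JZ}, where $p\le2+2/\alpha$.

\begin{thm}\label{thm:reg}
Let $\alpha>1$, and let $F$ satisfy {\rm(F1)} and {\rm(F3)}. Every solution is of class $W^{2,s}\times W^{1,s}$ for all $s<\infty$, and it is smooth if $F$ is smooth.
\end{thm}

Since $F$ no longer has to change with $\alpha$, we can try to remove the Sacks-Uhlenbeck regularization. We succeed in two cases.

\begin{thm}\label{thm:C}
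Let $\alpha=1$, and let $F$ satisfy {\rm(F1)--(F5)}, {\rm(C)} and {\rm(S)}.
\begin{enumerate}
\item If $N$ is a surface of nonpositive curvature, there are nontrivial solutions $(\phi_k,\psi_k)$ with $\phi_k\in\theta$ and $\cL^1(\phi_k,\psi_k)\to\infty$.
\item If $\pi_2(N)=0$ and $0<2F\le\la F_\psi,\psi\ra$ for $\psi\neq0$, there is $t_0$ such that, for $t\ge t_0$, the problem with perturbation $tF$ has a nontrivial solution with $\phi\in\theta$.
\end{enumerate}
These solutions have the regularity stated in Theorem \ref{thm:reg}.
\end{thm}

Let us describe the proofs. We relax the constraint $\phi(M)\subset N$ by a penalty term, as Chen and Struwe \cite{CS} did for the harmonic map flow. We also allow the spinor a normal component, and give this component a mass which forces it to vanish at critical points. The configuration space then becomes open in a linear space, and a Galerkin approximation is possible. For even $F$ we obtain solutions whose index, in a suitable sense, is at least $k$, and whose action is at most $Ck^{\mu/(2\mu-4)}$. On the other hand, we show that a trivial solution has index at most $C(E^\alpha)^{1/\alpha}$. These two facts are incompatible when $\mu>4\alpha/(2\alpha-1)$. The idea of comparing min-max values with Morse indices comes from the work of Bahri and Lions \cite{BL} and Tanaka \cite{T} on semilinear equations.

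The linking argument of \cite{JZ} uses the continuity of the least positive eigenvalue of $\slashed D$ as a function of $\phi$ (Lemma 6.4 there). This continuity fails wherever the dimension of the kernel jumps. We therefore prove Theorem \ref{thm:A} with a different linking, and we do not assert that our critical value equals the number $c_\theta$ of \cite{JZ}.

\begin{rmk}
One would like to have a nontrivial solution for every $N$ under the hypotheses of Theorem \ref{thm:A} alone. We have neither a proof nor a counterexample. For general targets, our results leave open the case where $F$ is not even, and the case $\mu\le4\alpha/(2\alpha-1)$ with $t<t_0$. We also do not decide whether the map part of a nontrivial solution can be $\alpha$-harmonic.
\end{rmk}

Section 2 introduces the equations and the enlarged configuration space. Section 3 contains the proof of Theorem \ref{thm:reg}, and Section 4 the compactness results. The finite-dimensional topological arguments are collected in Section 5, and the index estimates in Section 6. We prove Theorem \ref{thm:A}, Corollary \ref{cor:A} and Theorem \ref{thm:B} in Section 7, and Theorem \ref{thm:C} in Section 8.

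\section{Euler-Lagrange equations and the enlarged configuration space}
\subsection{Euler-Lagrange equations}
We regard the spinor bundle $\Sigma M$ as a real bundle, with the real part of the Hermitian product as its metric. All dimensions are real. Clifford multiplication by a vector is skew-symmetric. For a local oriented orthonormal frame $e_1,e_2$, the Dirac operator is $\slashed\partial=e_j\cdot\nabla_{e_j}$, and $\omega=ie_1\cdot e_2$ is a parallel symmetric involution which anticommutes with $\slashed\partial$. We write $\slashed D=\slashed D_\phi$ for the Dirac operator on $\Sigma M\otimes\phi^*TN$, and $\|\cdot\|_s$ for the $L^s$-norm. For the map $v$ (or $\phi$) under consideration, we always put
\[
u=(1+|dv|^2)^{1/2},\qquad w=u^{2\alpha-2},\qquad\text{so that}\quad E^\alpha(v)=\frac12\int_Mu^{2\alpha}.
\]
We assume $\alpha>1$ until Section 8.

The functional \eqref{L} is defined for $\phi\in W^{1,2\alpha}(M,N)$ and $\psi\in W^{1/2,2}(M,\Sigma M\otimes\phi^*TN)$. Its critical points are the weak solutions of
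\begin{align}
\alpha\,{\rm tr}\nabla(w\,d\phi)&=\cR(\phi,\psi)-F_\phi(\phi,\psi),\label{el1}\\
\slashed D\psi&=F_\psi(\phi,\psi);\label{el2}
\end{align}
see \cite{CJLW,JZ}. The term $\cR$ is a contraction of the curvature tensor of $N$ with $d\phi$ and two copies of $\psi$, so $|\cR|\le C|d\phi||\psi|^2$. Under (F5), the trivial solutions are exactly the pairs $(\phi,0)$ with $\phi$ an $\alpha$-harmonic map.

\subsection{The enlarged configuration space}
Embed $N$ isometrically in $\R^L$ and let $\rho$ be the distance to $N$. Fix $\rho_0>0$ such that the nearest point projection $\pi$ is smooth on $\{\rho<2\rho_0\}$. Let $\Pi(y)$ be the orthogonal projection onto $T_{\pi(y)}N$, and let $\Pi^\perp=1-\Pi$. On $\{\rho\le\rho_0\}$ we have
\begin{equation}\label{hessrho}
\nabla(\tfrac12\rho^2)(y)=y-\pi(y),\qquad \nabla^2(\tfrac12\rho^2)=\Pi^\perp+O(\rho).
\end{equation}
For $\e>0$ define
\begin{gather*}
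\cU=\{v\in W^{1,2\alpha}(M,\R^L):\ \rho(v)<\rho_0,\ \pi(v)\in\theta\},\\
E_\e(v)=E^\alpha(v)+\frac1{2\e}\int_M\rho(v)^2.
\end{gather*}
Maps of bounded $\alpha$-energy are uniformly H\"older continuous. Hence, for each $R$,
\begin{equation}\label{close}
\sup\{\|\rho(v)\|_\infty:\ v\in\cU,\ E_\e(v)\le R\}\to0\quad\text{as }\e\to0.
\end{equation}

Let $\bD=\slashed\partial\otimes1$ and $\bH=W^{1/2,2}(M,\Sigma M\otimes\R^L)$. We use the norm $\|\psi\|^2=\int_M\la(1+|\bD|)\psi,\psi\ra$ and denote the dual norm by $\|\cdot\|_*$. The space $\bH$ embeds into $L^4$, and compactly into $L^s$ for $s<4$. For $v\in\cU$, multiplication by $\Pi=\Pi(v)$ is bounded on $L^2$ and on $W^{1,2}$, hence on $\bH$. Set
\begin{equation}\label{Dv}
\cD_v=\Pi\bD\Pi+\Pi^\perp\bD\Pi^\perp+\omega\Pi^\perp=\bD+B_v,\qquad Q_v(\psi)=\int_M\la\cD_v\psi,\psi\ra.
\end{equation}
Here $B_v=(2\Pi-1)\,\partial_{e_j}\Pi\;e_j\cdot{}+\omega\Pi^\perp$ is a symmetric endomorphism. It is affine in $dv$, with coefficients depending smoothly on $v$, so $|B_v|\le Cu$. On tangential spinors, that is, those with $\Pi\psi=\psi$, the operator $\cD_v$ equals $\slashed D_{\pi(v)}$.

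\begin{lem}\label{lem:normal}
If $\psi\in\bH$ and $\Pi^\perp\cD_v\psi=0$, then $\Pi^\perp\psi=0$.
\end{lem}
\begin{proof}
Put $\eta=\Pi^\perp\psi$. Testing with $\omega\eta$ gives $\int_M\la\bD\eta,\omega\eta\ra+\|\eta\|_2^2=0$. The first term vanishes because $\omega\bD$ is skew-symmetric.
\end{proof}

With $G(y,\psi)=F(\pi(y),\Pi(y)\psi)$, we define
\begin{equation}
\cL_\e(v,\psi)=E_\e(v)+\frac12Q_v(\psi)-\int_MG(v,\psi)\qquad\text{on }\cU\times\bH.
\end{equation}
By (F1) and (F3), this is a $C^1$ functional. It equals $\cL^\alpha$ when $v$ maps into $N$ and $\psi$ is tangential. Note that $G_\psi=F_\psi(\pi(v),\Pi\psi)$ is always tangential.

Finally, fix a smooth map $\phi_0\in\theta$, and choose finite-dimensional spaces $Y_1\subset Y_2\subset\dots\subset C^\infty(M,\R^L)$ which contain $\phi_0$ and whose union is dense in $W^{1,2\alpha}$. Let $\bH_n$ be the span of the eigenspinors of $\bD$ with eigenvalues in $[-n,n]$, and $P_n$ the spectral projection onto it. We put $\bH_\infty=\bH$ and $P_\infty=1$. Superscripts, as in $\bH_n^{\le\Lambda}$ and $\bH_n^{>\Lambda}$, restrict the eigenvalues further. We denote by $\cL_{\e,n}$ the restriction of $\cL_\e$ to $(\cU\cap Y_n)\times\bH_n$.

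\section{Regularity theorem}
In this section we assume only (F1) and (F3). We treat the spinor first, in a form that also covers the Galerkin approximations.

\begin{lem}\label{lem:spinor}
Let $n\le\infty$, $v\in\cU$ and $\psi\in\bH_n$ satisfy $P_n(\cD_v\psi-G_\psi)=0$ and $E^\alpha(v)+\|\psi\|\le R$. Then $\|\psi\|_{W^{1,2}}\le C(R)$, independently of $n$. If $n=\infty$, then also $\|\psi\|_{W^{1,2\alpha}}\le C(R)$.
\end{lem}
\begin{proof}
We have $\bD\psi=P_nf$ with $|f|\le C+C(u+|\psi|^{p-2})|\psi|$. The function $u+|\psi|^{p-2}$ is bounded in $L^r$, where
\[
\frac1r=\frac12-\gamma,\qquad\gamma=\min\Big\{\frac12-\frac1{2\alpha},\,1-\frac p4\Big\}>0.
\]
Suppose that $\psi$ is bounded in $L^\ell$ with $\ell\ge4$. Then $f$ is bounded in $L^s$ for $1/s=1/2-\gamma+1/\ell$. If $s\ge2$, we obtain the $W^{1,2}$-bound. If $s<2$, then $L^s\subset W^{1-2/s,2}$, and $P_n$ is uniformly bounded on the latter space. So $\psi$ is bounded in $W^{2-2/s,2}\subset L^{\ell'}$ with $1/\ell'=1/\ell-\gamma$. Starting from $\ell=4$, we reach $s\ge2$ in finitely many steps.

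Thus $\psi$ is bounded in every $L^\ell$, and $f$ in some $L^s$ with $s>2$. If $n=\infty$, the $L^s$-estimate for $\bD$ bounds $\psi$ in $L^\infty$. Then $f$ is bounded in $L^{2\alpha}$, and $\psi$ in $W^{1,2\alpha}$.
\end{proof}

\begin{lem}\label{lem:map}
If $v\in W^{1,2\alpha}(M,\R^L)$ satisfies $\dv(w\,dv)=f$ with $|f|\le Ku^{2\alpha}$, then $v\in W^{2,s}$ for all $s<\infty$, and $\|dv\|_\infty$ is bounded in terms of $M$, $\alpha$, $K$ and $E^\alpha(v)$.
\end{lem}
\begin{proof}
This is the usual freezing argument. Take isothermal coordinates in which the metric is Euclidean at the center of a small disc $B_r$. Let $h$ minimize $\int_{B_r}(1+|\nabla h|^2)^\alpha$ with the boundary values of $v$. Put $V(\xi)=(1+|\xi|^2)^{(\alpha-1)/2}\xi$ and $\Phi(r)=\int_{B_r}u^{2\alpha}$. By the interior estimates of \cite{U,GM}, there is $\gamma>0$ such that, for $s\le r/2$,
\[
\int_{B_s}(1+|\nabla h|^2)^\alpha\le C\Big(\frac sr\Big)^2\Phi(r),\qquad
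\inf_\xi\int_{B_s}|V(\nabla h)-\xi|^2\le C\Big(\frac sr\Big)^{2+2\gamma}\Phi(r).
\]
The map $h$ takes values in the convex hull of its boundary values, so $|v-h|\le Cr^{1-1/\alpha}$. Testing the equations for $v$ and $h$ with $v-h$, we get
\[
\int_{B_r}|V(\nabla v)-V(\nabla h)|^2\le Cr^{1-1/\alpha}\Phi(r).
\]
Hence $\Phi(s)\le C((s/r)^2+r^{1-1/\alpha})\Phi(r)$, and iteration \cite[Chapter III, Lemma 2.1]{G} gives $\Phi(r)\le C_\delta r^{2-\delta}$ for every $\delta>0$. It follows that
\[
\inf_\xi\int_{B_s}|V(\nabla v)-\xi|^2\le C_\delta\big((s/r)^{2+2\gamma}+r^{1-1/\alpha}\big)r^{2-\delta}.
\]
Take $s=r^{1+\kappa}$, with first $\kappa$ and then $\delta$ small. Campanato's criterion shows that $V(\nabla v)$, and hence $\nabla v$, is H\"older continuous, with the asserted bound. The system is now uniformly elliptic with bounded right-hand side. Difference quotients give $v\in W^{2,2}$, and the linear theory for continuous coefficients gives $v\in W^{2,s}$.
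\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Lemma \ref{lem:spinor}, $\psi$ is bounded. Written in $\R^L$, equation \eqref{el1} then has the form required in Lemma \ref{lem:map}. So $\phi\in W^{2,s}$, and \eqref{el2} gives $\psi\in W^{1,s}$. If $F$ is smooth, we apply Schauder estimates to the two equations in turn.
\end{proof}

In particular, $\alpha$-harmonic maps are smooth. We also need the corresponding facts for $\cL_\e$.

\begin{lem}\label{lem:penalized}
Let $(v,\psi)$ be a critical point of $\cL_\e$, and let $\phi=\pi(v)$. Then $\psi$ is tangential and solves \eqref{el2}, the map $v$ is of class $C^1$, and
\begin{equation}\label{elpen}
\alpha\int_Mw\la dv,dX\ra+\frac1\e\int_M\la v-\phi,X\ra=\int_M\la F_\phi(\phi,\psi)-\cR(\phi,\psi),d\pi_v(X)\ra
\end{equation}
for all $X\in W^{1,2\alpha}(M,\R^L)$. Moreover, for all $\zeta\ge0$ in $W^{1,1}(M)$,
\begin{equation}\label{normalineq}
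\frac1\e\int_M\rho(v)\zeta\le C\alpha\int_M\big(u^{2\alpha}\zeta+u^{2\alpha-1}|d\zeta|\big),
\end{equation}
where $C$ depends only on $N\subset\R^L$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:normal} and \ref{lem:spinor}, $\psi$ is tangential and of class $W^{1,2\alpha}$, and so \eqref{el2} holds. Along the curve $v_t=v+tX$, $\psi_t=\Pi(v_t)\psi$, the last two terms of $\cL_\e$ agree with those of $\cL^\alpha(\pi(v_t),\psi_t)$. The first variation formula for these terms gives \eqref{elpen}, and then $v\in C^1$ by Lemma \ref{lem:map}.

Since $u$ is bounded, it suffices to prove \eqref{normalineq} for smooth $\zeta$. Let $\rho_\delta=(\rho^2+\delta)^{1/2}$ with $\delta>0$. Its gradient is a normal vector of length at most one, which lies in the kernel of $d\pi$. By \eqref{hessrho},
\[
\nabla^2\rho_\delta=\rho_\delta^{-1}\big(\Pi^\perp-\nabla\rho_\delta\otimes\nabla\rho_\delta+O(\rho)\big)\ge-C.
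\]
Insert $X=\zeta\,\nabla\rho_\delta(v)$ into \eqref{elpen}. The right-hand side vanishes, and \eqref{normalineq} follows as $\delta\to0$.
\end{proof}

\section{Compactness}
In this section we bound the critical points of the approximating functionals and pass to the limit. We begin with the sufficient conditions for (C) that were announced in the introduction. By (F2), we have $F\ge c|\psi|^\mu$ for $|\psi|\ge R_1$, and therefore
\begin{equation}\label{AR}
\la F_\psi,\psi\ra-2F\ge c\big(|\la F_\psi,\psi\ra|+|\psi|^\mu\big)-C
\end{equation}
for all $\psi$.

\begin{lem}\label{lem:C}
Assume {\rm(F1)} and {\rm(F2)}. Then {\rm(C)} holds in each of the following cases:
\begin{enumerate}
\item $p<2+\mu/2$, which is implied by \eqref{window};
\item $F$ depends on $\psi$ only through $|\psi|$;
\item $F$ is $C^2$ in $\psi$ and $|F_{\psi\psi}|\le C(1+|\psi|^{p-2})$.
\end{enumerate}
\end{lem}
\begin{proof}
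Let $|\psi|$ be large. In case (1), compare $|F_\psi|^2\le C|\psi|^{2p-2}$ with $|\psi|^2\la F_\psi,\psi\ra\ge c|\psi|^{2+\mu}$. Note that $\frac34\mu+1<2+\mu/2$ for $\mu<4$. In case (2), we have $|F_\psi||\psi|=\la F_\psi,\psi\ra$, so $|F_\psi|^2\le C|\psi|^{p-2}\la F_\psi,\psi\ra$. In case (3), take $K=C'|\psi|^{p-2}$ with $C'$ so large that $|F_\psi|/K\le|\psi|/2$ and that $K$ bounds $F_{\psi\psi}$ on the ball of radius $|\psi|/2$ about $\psi$. Then $0\le F(\psi-F_\psi/K)\le F(\psi)-|F_\psi|^2/(2K)$, which gives the same inequality as in case (2).
\end{proof}

From now on we assume (F1)--(F5) and (C). By (C) and H\"older's inequality, for every $\delta>0$,
\begin{equation}\label{Cint}
\|F_\psi\|_{4/3}\le\delta\|\psi\|_4\,\|\la F_\psi,\psi\ra\|_1^{1/2}+C_\delta.
\end{equation}

\begin{lem}\label{lem:linear}
For every $R$ there are $C$ and $n_0$ such that
\begin{equation}\label{linear}
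\|\psi\|\le C\big(\|P_n\cD_v\psi\|_*+\|\Pi(v)\psi\|_2\big)
\end{equation}
whenever $n_0\le n\le\infty$, $\psi\in\bH_n$, $v\in\cU$ and $E^\alpha(v)\le R$.
\end{lem}
\begin{proof}
Otherwise there are $n_j\to\infty$, $v_j$ and $\psi_j$ with $\|\psi_j\|=1$ for which the bracket tends to zero. We may assume that $v_j\to v$ weakly in $W^{1,2\alpha}$ and uniformly, and that $\psi_j\to\psi$ weakly in $\bH$ and strongly in $L^2$. Then $B_{v_j}\psi_j\to B_v\psi$ weakly in $L^s$, where $1/s=1/(2\alpha)+1/4<3/4$. Hence this convergence is strong in the norm $\|\cdot\|_*$. So $\bD\psi_j=-P_{n_j}B_{v_j}\psi_j+o(1)$ converges in that norm, and $\psi_j\to\psi$ in $\bH$. The limit satisfies $\|\psi\|=1$, $\cD_v\psi=0$ and $\Pi\psi=0$. This contradicts Lemma \ref{lem:normal}, whose proof also applies when $\rho(v)\le\rho_0$.
\end{proof}

The next bound is of Cerami type. It involves only the derivative in the spinor direction, which will matter in Section 5.

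\begin{lem}\label{lem:bound}
For every $b$ there are $R$ and $n_0$, independent of $\e$, with the following property. If $n_0\le n\le\infty$ and $(v,\psi)\in\cU\times\bH_n$ satisfies
\[
\cL_\e(v,\psi)\le b,\qquad(1+\|\psi\|)\,\|P_n(\cD_v\psi-G_\psi)\|_*\le1,
\]
then $E_\e(v)+\|\psi\|\le R$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{identity}
2E_\e(v)+\int_M\big(\la G_\psi,\psi\ra-2G\big)=2\cL_\e(v,\psi)-\int_M\la\cD_v\psi-G_\psi,\psi\ra\le2b+1.
\end{equation}
By \eqref{AR}, this bounds $E_\e(v)$, $\|\Pi\psi\|_\mu$ and $\|\la G_\psi,\psi\ra\|_1$. Lemma \ref{lem:linear} gives $\|\psi\|\le C(1+\|G_\psi\|_{4/3})$. Now apply \eqref{Cint} to $\Pi\psi$, with $\delta$ small.
\end{proof}

\begin{thm}\label{thm:limit}
Fix $b\in\R$. The following statements hold after passing to subsequences, and in both of them the critical values converge to the value at the limit.
\begin{enumerate}
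\item Let $\e$ be small, and let $(v_n,\psi_n)$ be critical points of $\cL_{\e,n}$ with values at most $b$. As $n\to\infty$, they converge to a critical point of $\cL_\e$, in $W^{1,2\alpha}\times(\bH\cap L^s)$ for all $s<\infty$.
\item Let $(v_\e,\psi_\e)$ be critical points of $\cL_\e$ with values at most $b$. As $\e\to0$, they converge to a solution $(\phi,\psi)$ with $\phi\in\theta$, in $W^{1,s}\times(\bH\cap C^0)$ for some $s>2\alpha$.
\end{enumerate}
\end{thm}
\begin{proof}
We use the elementary inequality
\begin{equation}\label{monotone}
\la(1+|\xi|^2)^{\alpha-1}\xi-(1+|\xi'|^2)^{\alpha-1}\xi',\xi-\xi'\ra\ge c|\xi-\xi'|^{2\alpha}.
\end{equation}

(1) By Lemmas \ref{lem:bound} and \ref{lem:spinor}, we may assume that $\psi_n\to\psi$ in $\bH$ and in every $L^s$, and that $v_n\to v$ weakly in $W^{1,2\alpha}$ and uniformly. By \eqref{close}, $v\in\cU$. Choose $\bar v_n\in Y_n$ with $\bar v_n\to v$ in $W^{1,2\alpha}$, and test the equation for $v_n$ with $X_n=v_n-\bar v_n$. Apart from $\alpha\int_Mw_n\la dv_n,dX_n\ra$, there are terms bounded by $C_\e\int_Mu_n(1+|\psi_n|^4)|X_n|$, and one term $\int_M\la h_n,dX_n\ra$. Here $h_n$ is quadratic in $\psi_n$ with coefficients depending continuously on $v_n$, so it converges in $L^2$. All these terms tend to zero. Therefore $\int_Mw_n\la dv_n,dX_n\ra\to0$, and \eqref{monotone} gives $v_n\to v$ in $W^{1,2\alpha}$. We can now pass to the limit in the functional, and in its derivative in any direction from $\bigcup_j(Y_j\times\bH_j)$.

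(2) By the same lemmas, $E_\e(v_\e)$ and $\|\psi_\e\|_{W^{1,2\alpha}}$ are bounded. So we may assume that $\psi_\e\to\psi$ in $\bH\cap C^0$, and that $v_\e$ converges weakly and uniformly to a map $\phi:M\to N$ in $\theta$. Taking $\zeta=1$ in \eqref{normalineq}, we see that $\rho(v_\e)/\e$ is bounded in $L^1$. With \eqref{close}, this shows that the penalty term tends to zero. With \eqref{elpen}, it shows that $\dv(w_\e dv_\e)$ is bounded in $L^1$. Testing with $v_\e-\phi$ and using \eqref{monotone}, we get $v_\e\to\phi$ in $W^{1,2\alpha}$.

Next, solve $\Delta h_\e=\dv(w_\e dv_\e)$ on $M$. Then $dh_\e$ is bounded in $L^s$ for every $s<2$. The Caccioppoli and Sobolev-Poincar\'e inequalities give, on small balls,
\[
r^{-2}\int_{B_r}u_\e^{2\alpha}\le C\Big(r^{-2}\int_{B_{2r}}u_\e^2\Big)^\alpha+Cr^{-2}\int_{B_{2r}}|dh_\e|^{\frac{2\alpha}{2\alpha-1}}.
\]
Since $\frac{2\alpha}{2\alpha-1}<2$, Gehring's lemma \cite[Chapter V, Proposition 1.1]{G} bounds $u_\e$ in $L^{s_0}$ for some $s_0>2\alpha$. So $v_\e\to\phi$ in $W^{1,s}$ for $s<s_0$.

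Finally, take $X=\Pi(v_\e)X_0$ in \eqref{elpen}, with $X_0$ smooth. The penalty term drops out, and the limit is the weak form of \eqref{el1}. Equation \eqref{el2} passes to the limit directly.
\end{proof}

\section{Pseudo-gradient flow and linking geometry}
In this section we work in finite dimensions. Homology and cohomology have coefficients in $\Z_2$.

\subsection{Pseudo-gradient flow}\label{sec:flow}
Fix $b$, and take $R$ and $n_0$ from Lemma \ref{lem:bound} for the level $b+2$. Let $n\ge n_0$, and write
\[
f=\cL_{\e,n},\qquad\cF^c=\{f<c\}.
\]
By \eqref{close}, the subset $\cK=\{E_\e(v)+\|\psi\|\le R\}$ of the domain of $f$ is compact when $\e$ is small, which we assume. For $\|\psi\|\le1$ we have $f\ge E^\alpha(v)-C\|u\|_2-C$, and this is bounded below. So we can fix $a<0$ such that $f>a$ on $\cK\cup\{\|\psi\|\le1\}$.

On $\cF^{b+2}\setminus\cK$, the gradient of $f$ in the spinor direction has norm greater than $(1+\|\psi\|)^{-1}$. A partition of unity therefore gives a smooth vector field $Z$ on the set of regular points in $\cF^{b+2}$ such that $df(Z)\le-1$, and such that, outside a compact neighborhood of $\cK$, it has no map component and satisfies $\|Z\|\le2(1+\|\psi\|)$. Along a trajectory of $Z$, the map stays in a compact subset of $\cU\cap Y_n$ and the spinor cannot become infinite in finite time. Thus the usual deformation arguments apply, and they give the following lemma.

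\begin{lem}\label{lem:deform}
Let $a\le c<c'\le b+1$.
\begin{enumerate}
\item If $f$ has no critical value in $[c,c']$, then $H_*(\cF^c,\cF^a)\to H_*(\cF^{c'},\cF^a)$ is an isomorphism.
\item If $c'$ is a regular value, and $f$ is smooth and nondegenerate with Morse index less than $d$ at all critical points in $\cF^{c'}$, then $H^j(\cF^{c'},\cF^a)=0$ for $j\ge d$.
\end{enumerate}
The same holds for small compactly supported perturbations of $f$.
\end{lem}

\subsection{Linking geometry}
Let $\Z_2$ act by $(v,\psi)\mapsto(v,-\psi)$. We write $H^*_{\Z_2}$ for Borel cohomology, which is a module over $H^*_{\Z_2}({\rm point})=\Z_2[\varpi]$. Recall the Gysin sequence
\begin{equation}\label{gysin}
\cdots\to H^{j-1}\xrightarrow{\ {\rm tr}\ }H^{j-1}_{\Z_2}\xrightarrow{\ \varpi\ }H^j_{\Z_2}\to H^j\xrightarrow{\ {\rm tr}\ }H^j_{\Z_2}\to\cdots.
\end{equation}
Our first lemma is a variant of the index estimates in \cite{BL,T} for an action with a large fixed point set.

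\begin{lem}\label{lem:evenlink}
Assume {\rm(S)}. Let $V\subset\bH_n$ be a subspace of dimension $d\ge1$ on which $f(\phi_0,\cdot)$ is at most $b$ and tends to $-\infty$ at infinity. Then $f$ has a critical point with value at most $b$ at which the Hessian is nonpositive on a subspace of dimension $d$.
\end{lem}
\begin{proof}
Suppose that index plus nullity is less than $d$ at all critical points in $\{f\le b\}$. By compactness, this remains true up to a slightly higher level, and after a $C^2$-small perturbation with compact support. After an even perturbation of this kind, we may assume that $f$ is smooth near $\cK$. By Sard's theorem, we find a regular value $b'>\sup_Vf(\phi_0,\cdot)$ below which the assumption still holds. A further perturbation, supported in $\{a<f<b'\}$ and not necessarily even, makes the critical points nondegenerate without changing the pair $(\cF^{b'},\cF^a)$. By Lemma \ref{lem:deform}, $H^j(\cF^{b'},\cF^a)=0$ for $j\ge d$. So, by \eqref{gysin}, multiplication by $\varpi$ maps onto $H^j_{\Z_2}(\cF^{b'},\cF^a)$ for $j\ge d$.

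The action on the manifold $\cF^a$ is free, so $H^j_{\Z_2}(\cF^a)=0$ for large $j$. For such $j$, the class $\varpi^j$ lifts to some $\xi\in H^j_{\Z_2}(\cF^{b'},\cF^a)$. We can write $\xi=\varpi^{j-d+1}\xi'$ with $\xi'$ of degree $d-1$. The restriction of $\xi'$ to the fixed point $(\phi_0,0)$ is then nonzero. But for large $\varrho$ this restriction factors through $H^{d-1}_{\Z_2}(V,V\cap\{\|\psi\|>\varrho\})$, which vanishes by the Thom isomorphism. This is a contradiction.
\end{proof}

To construct the subspaces $V$, put
\begin{equation}\label{Gamma}
\Gamma_F(\lambda)=|M|\sup\big(\lambda|\psi|^2-F\big)\le C\big(1+\lambda^{\frac\mu{\mu-2}}\big),\qquad\lambda\ge0,
\end{equation}
where the supremum is taken over the whole bundle. By (F2) and (F4), $\Gamma_F(\lambda)\to0$ as $\lambda\to0$. If $F>0$ for $\psi\ne0$, then also $\Gamma_{tF}(\lambda)\to0$ as $t\to\infty$, for each $\lambda$. We shall use twice that any quadratic form $Q$, with bilinear form $Q(\cdot,\cdot)$, satisfies
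\begin{equation}\label{polar}
Q(\psi+e)=Q(\psi)+2Q(\psi+e,e)-Q(e).
\end{equation}

\begin{lem}\label{lem:V}
There are numbers $\lambda_k\le C\sqrt k$, depending on $\phi_0$ but not on $\alpha$ or $F$, with the following property. For $k\ge1$ and large $n$, there are $c>0$ and a subspace $V\subset\bH_n$ of dimension $\dim\bH_n^{\le0}+k$ on which
\[
\cL_\e(\phi_0,\eta)\le E^\alpha(\phi_0)+\Gamma_F(\lambda_k)-c\|\eta\|^2.
\]
\end{lem}
\begin{proof}
Let $Q=Q_{\phi_0}$ and $\Lambda=2\|B_{\phi_0}\|_\infty+1$. Then $Q(\psi)\le-\frac12\|\psi\|^2$ on $\bH_n^{\le-\Lambda}$. For large $n$, the codimension $d_0$ of this space in $\bH_n^{\le0}$ does not depend on $n$. By Weyl's law, there is a space $W$ of dimension $d_0+k$ spanned by eigenspinors of $\slashed D_{\phi_0}$ with eigenvalues in $[1,\lambda_k]$, where $\lambda_k\le C\sqrt k$. For $e\in W$, the spinor $\slashed De$ is tangential and $\|\slashed De\|_2^2\le\lambda_kQ(e)$. So \eqref{polar} and Young's inequality give, for $\psi\in\bH_n^{\le-\Lambda}$,
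\[
Q(\psi+e)-2\lambda_k\|\Pi(\psi+e)\|_2^2\le Q(\psi)-\tfrac12Q(e)\le-c\big(\|\psi\|^2+\|e\|^2\big).
\]
For large $n$, this remains true, with a smaller $c$, if $e$ is replaced by $P_ne$ on the left. In particular, $(\psi,e)\mapsto\psi+P_ne$ is injective. Its image is the required space $V$.
\end{proof}

If $F$ is not even, we can still use the symmetry of $Q_v$. For a space $S$ with a free action, let $i(S)$ be the least $i$ such that $\varpi^i=0$ in $H^*_{\Z_2}(S)$. This is the cohomological index of Fadell and Rabinowitz \cite{FR}. We have $i(\R^d\setminus\{0\})=d$, and $i(S')\le i(S)$ if there is an equivariant map $S'\to S$.

\begin{lem}\label{lem:link}
Let $U'\subset U\subset Y_n$ be open. Let $S'\subset S$ be nonempty open invariant subsets of $U'\times(\bH_n\setminus\{0\})$ and $U\times(\bH_n\setminus\{0\})$, respectively. If $i(S')=i(S)=i$, then the map $H_i(U'\times\bH_n,S')\to H_i(U\times\bH_n,S)$ is nonzero.
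\end{lem}
\begin{proof}
By \eqref{gysin}, there is $\xi\in H^{i-1}(S)$ with ${\rm tr}\,\xi=\varpi^{i-1}$. Suppose that its coboundary in $H^i(U\times\bH_n,S)$ restricts to zero on $(U'\times\bH_n,S')$. Then $\xi|_{S'}$ is pulled back from $U'$, and hence from $S'/\Z_2$. By \eqref{gysin}, it follows that $\varpi^{i-1}={\rm tr}(\xi|_{S'})=0$ on $S'$, which contradicts $i(S')=i$. So the restriction map in cohomology is nonzero, and so is the map in homology to which it is dual.
\end{proof}

\section{Index estimates}
In this section we attach to each solution a number which controls the Morse indices of its Galerkin approximations. We then estimate this number for $\alpha$-harmonic maps.

\subsection{The index of a solution}
For functions $w\ge1$, $V_1\in L^r$ and $V_2\in L^{2r}$ with $r>1$, let $\cN(w,V_1,V_2)$ be the supremum of the dimensions of the subspaces of $W^{1,2}(M,\R^L)\times\bH$ on which
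\begin{equation}\label{count}
\int_Mw|dX|^2+\|\eta\|^2\le\int_M\big(V_1|X|^2+V_2|\eta|^2\big).
\end{equation}

\begin{lem}\label{lem:count}
The number $\cN(w,V_1,V_2)$ is bounded in terms of $r$, $\|V_1\|_r$ and $\|V_2\|_{2r}$. The property $\cN\ge k$ passes to the limit if $w$ converges almost everywhere and $(V_1,V_2)$ converges in $L^r\times L^{2r}$.
\end{lem}
\begin{proof}
By H\"older's inequality and interpolation, \eqref{count} implies $\|X\|_{W^{1,2}}+\|\eta\|\le C(\|X\|_2+\|\eta\|_2)$. Rellich's theorem then bounds the dimension. Along a sequence, choose $L^2$-orthonormal bases of $k$-dimensional subspaces satisfying \eqref{count}. A subsequence converges weakly in $W^{1,2}\times\bH$ to an $L^2$-orthonormal family. For each linear combination, the right-hand side of \eqref{count} converges, by the compact Sobolev embeddings. The left-hand side is lower semicontinuous, as one sees by replacing $w$ with $\min\{w,K\}$ and letting $K\to\infty$.
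\end{proof}

Assume (S). By (F5), the second derivatives of $G(y,\psi)$ vanish at $\psi=0$. So their norm is at most $\Theta(|\psi|)$, for some continuous function $\Theta$ of polynomial growth with $\Theta(0)=0$ and $\Theta(s)\ge s^2+s^4$.

\begin{defn}
The index of a pair $(v,\psi)$ is
\[
\nu(v,\psi)=\cN\Big(w,\ C_*\big(u^{2\alpha}+\Theta(|\psi|)\big),\ C_*\big(u+\Theta(|\psi|)\big)\Big).
\]
\end{defn}

The constant $C_*$ is fixed in the next proof. It depends only on $M$, $N$ and an upper bound for $\alpha$. In particular, $\nu(\phi,0)$ does not depend on $F$.

\begin{lem}\label{lem:index}
Assume {\rm(S)}. Suppose that, for all small $\e$ and large $n$, the function $\cL_{\e,n}$ has a critical point with value at most $b$ at which the Hessian is nonpositive on a subspace of dimension $\dim\bH_n^{\le0}+k$. Then there is a solution with $\phi\in\theta$, $\cL^\alpha(\phi,\psi)\le b$ and $\nu(\phi,\psi)\ge k$.
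\end{lem}
\begin{proof}
The given subspace meets $Y_n\times\bH_n^{>0}$ in dimension at least $k$. Let $(X,\eta)\in Y_n\times\bH_n^{>0}$. By \eqref{hessrho},
\[
d^2E_\e(X,X)\ge\int_Mw|dX|^2-\frac C\e\int_M\rho(v)|X|^2.
\]
By \eqref{Dv}, the second derivative of $\frac12Q_v(\psi)$ in the direction $(X,\eta)$ is at least
\[
\|\eta\|^2-C\int_M\Big(u|\eta|^2+\big(|dX|+u|X|\big)\big(|\psi||\eta|+|\psi|^2|X|\big)\Big).
\]
That of $\int_MG$ is at most $\int_M\Theta(|\psi|)(|X|^2+|\eta|^2)$. Young's inequality now gives, at the critical point,
\[
\cN\Big(w,\ C\big(\rho(v)/\e+u^2+\Theta(|\psi|)\big),\ C\big(u+\Theta(|\psi|)\big)\Big)\ge k,
\]
with $C=C(M,N)$. By Theorem \ref{thm:limit}(1) and Lemma \ref{lem:count}, the same holds at a critical point $(v_\e,\psi_\e)$ of $\cL_\e$ with value at most $b$. There, \eqref{normalineq} with $\zeta=|X|^2$ yields
\[
\frac C\e\int_M\rho(v_\e)|X|^2\le\frac12\int_Mw|dX|^2+C'\int_Mu^{2\alpha}|X|^2.
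\]
So $\nu(v_\e,\psi_\e)\ge k$ with $C_*=2(C+C')$. We conclude with Theorem \ref{thm:limit}(2) and Lemma \ref{lem:count}.
\end{proof}

\subsection{The index of $\alpha$-harmonic maps}
The weight $w$ may vary strongly on small balls, so we cannot use a Poincar\'e inequality for it directly. The following inequality allows us to remove the weight.

\begin{lem}\label{lem:hardy}
There is $C=C(M,N,\alpha)$ such that every $\alpha$-harmonic map $\phi$ satisfies
\[
\int_Mu^{2\alpha-4}|\nabla u|^2\zeta^2\le C\int_M\big(w|d\zeta|^2+u^{2\alpha}\zeta^2\big)\qquad\text{for all }\zeta\in W^{1,2}(M).
\]
\end{lem}
\begin{proof}
Let $\kappa=2\alpha-2$. The tension field of $\phi$ is $\tau=-\kappa u^{-1}d\phi(\nabla u)$. Hence $|\tau|\le\kappa|\nabla u|$ and $\la\tau,d\phi(\nabla u)\ra=-u|\tau|^2/\kappa$.

Write $\nabla d\phi=T+\frac12\tau g$, where $g$ is the metric of $M$ and $T$ is trace-free. Since $M$ is a surface, $|T(\nabla u,\cdot)|=|T||\nabla u|/\sqrt2$. Therefore
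\[
u|\nabla u|^2=\la\nabla_{\nabla u}d\phi,d\phi\ra\le\frac u{\sqrt2}|T||\nabla u|-\frac u{2\kappa}|\tau|^2.
\]
Moving the last term to the left and squaring, we obtain
\begin{equation}\label{kato}
|\nabla d\phi|^2\ge|T|^2\ge2|\nabla u|^2+\frac2\kappa|\tau|^2.
\end{equation}
This also holds where $\nabla u=0$, because $\tau=0$ there.

Consider the vector field $Z=u\nabla u-\la\tau,d\phi(e_j)\ra e_j$. Bochner's formula gives $\dv Z\ge|\nabla d\phi|^2-|\tau|^2-Cu^4$. Moreover, $\la Z,\nabla u\ra=u(|\nabla u|^2+|\tau|^2/\kappa)$. With \eqref{kato}, it follows that
\begin{align*}
\dv(u^{\kappa-2}Z)&\ge u^{\kappa-2}\Big(|\nabla d\phi|^2+(\kappa-2)|\nabla u|^2-\frac2\kappa|\tau|^2-Cu^4\Big)\\
&\ge\kappa u^{\kappa-2}|\nabla u|^2-Cu^{\kappa+2}.
\end{align*}
Multiply by $\zeta^2$ and integrate by parts. Since $|Z|\le(1+\kappa)u|\nabla u|$, Young's inequality gives the claim.
\end{proof}

\begin{thm}\label{thm:trivial}
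There is $C=C(M,N,\alpha)$ such that $\nu(\phi,0)\le CE^\alpha(\phi)^{1/\alpha}$ for every $\alpha$-harmonic map $\phi$.
\end{thm}
\begin{proof}
Consider a subspace as in the definition of $\nu(\phi,0)$. For $(X,\eta)$ in it, put $Y=u^{\alpha-1}X$. Lemma \ref{lem:hardy}, applied to the components of $X$, gives
\begin{equation}\label{unweighted}
\|dY\|_2^2+\|\eta\|^2\le C\int_M\big(u^2|Y|^2+u|\eta|^2\big).
\end{equation}
We bound the dimension by a covering argument in the manner of Birman and Solomyak \cite{BS}. Let $\delta>0$ be small. For each $x\in M$, choose $r$ such that
\begin{equation}\label{radius}
r^{2-2/\alpha}\Big(\int_{B_r(x)}u^{2\alpha}\Big)^{1/\alpha}=\delta^2.
\end{equation}
This is possible with $r\le C\delta$, since $u\ge1$. By Besicovitch's theorem, some of these balls $B_j$, with radii $r_j$, cover $M$ with overlap bounded by a constant depending only on $M$. Summing \eqref{radius} and using H\"older's inequality, we see that their number is at most
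\[
\delta^{-2}\Big(\sum_jr_j^2\Big)^{1-1/\alpha}\Big(\sum_j\int_{B_j}u^{2\alpha}\Big)^{1/\alpha}\le C\delta^{-2}E^\alpha(\phi)^{1/\alpha}.
\]

Trivialize $\Sigma M$ over each $B_j$ by one of finitely many fixed orthonormal frames. Suppose that $Y$ and $\eta$ have mean zero on every $B_j$. The Sobolev-Poincar\'e inequalities and \eqref{radius} give
\begin{align*}
\int_{B_j}u^2|Y|^2&\le\|u\|^2_{L^{2\alpha}(B_j)}\|Y\|^2_{L^{2\alpha/(\alpha-1)}(B_j)}\le C\delta^2\int_{B_j}|dY|^2,\\
\int_{B_j}u|\eta|^2&\le\|u\|_{L^2(B_j)}\|\eta\|^2_{L^4(B_j)}\le C\delta\int_{B_j}\int_{B_j}\frac{|\eta(x)-\eta(y)|^2}{d(x,y)^3}.
\end{align*}
By bounded overlap, the sum of the double integrals is at most $C\|\eta\|^2$. If $\delta=\delta(M,N,\alpha)$ is small, \eqref{unweighted} therefore forces $dY=0$ and $\eta=0$, and so $X=0$. Hence the mean values define an injective linear map on our subspace, and the theorem follows.
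\end{proof}

\section{Existence results}
We first prove Theorem \ref{thm:A}. In the first three subsections, $m=m_\theta$ and $\phi_0$ is a minimizer of $E^\alpha$ in $\theta$. For $0<\sigma\le\frac12$, define
\begin{align*}
U_\sigma&=\{v\in\cU\cap Y_n:\ E_\e(v)<m+\sigma\},\\
S_\sigma&=\{(v,\psi)\in U_\sigma\times\bH_n:\ Q_v(\psi)<\sigma\|\psi\|^2\}.
\end{align*}
If $E^\alpha(v)\le m+1$, then
\[
\int_M|B_v||\psi|^2\le C\|\psi\|^2_{4\alpha/(2\alpha-1)}\le\tfrac14\|\psi\|^2+C\|\psi\|_2^2.
\]
So there is $\Lambda$ such that, for all these $v$, we have $Q_v\ge\frac12\|\cdot\|^2$ on $\bH_n^{>\Lambda}$ and $Q_v\le-\frac12\|\cdot\|^2$ on $\bH_n^{\le-\Lambda}$. Thus $S_\sigma$ contains $\{\phi_0\}\times(\bH_n^{\le-\Lambda}\setminus\{0\})$, and the spectral projection maps it to $\bH_n^{\le\Lambda}\setminus\{0\}$. Hence
\begin{equation}\label{range}
\dim\bH_n^{\le-\Lambda}\le i(S_\sigma)\le\dim\bH_n^{\le\Lambda}.
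\end{equation}
In particular, as $\sigma$ varies, $i(S_\sigma)$ takes at most $J$ values, where $J$ is independent of $\e$ and $n$. This fact replaces a spectral gap.

\subsection{Estimate near the zero section}
\begin{lem}\label{lem:lower}
For every $\sigma\in(0,\frac12]$, there are $r=r(\sigma)$ and $\delta=\delta(\sigma)$ in $(0,\frac12)$ such that, for small $\e$ and all $n$,
\[
\cF^{m+\delta}\cap\{\|\psi\|<2r\}\subset U_\sigma\times\bH_n,\qquad
\cF^{m+\delta}\cap\{r<\|\psi\|<2r\}\subset S_\sigma.
\]
\end{lem}
\begin{proof}
By (F1) and (F5), if $r$ is small, then $\int_MG\le\frac\sigma4\|\psi\|^2$ for $\|\psi\|<2r$. Put $\delta=\sigma r^2/8$. Since $|Q_v(\psi)|\le CE^\alpha(v)\|\psi\|^2$, a point of the first set satisfies $(1-Cr^2)E_\e(v)<m+\delta$. This gives the first inclusion for small $r$. By \eqref{close} and weak lower semicontinuity, $E_\e\ge m-\delta$ on $\cU$ for small $\e$. So a point of the second set satisfies $\frac12Q_v(\psi)<2\delta+\frac\sigma4\|\psi\|^2<\frac\sigma2\|\psi\|^2$.
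\end{proof}

\subsection{Estimates on cones}
\begin{lem}\label{lem:cone}
There are constants $C_1\ge1$ and $b\ge m+2$, independent of $\sigma$, $\e$ and $n$, such that for small $\sigma$ and $n\ge n(\sigma)$ the set
\[
\cC_\sigma=\Big\{(v,\psi)\in U_\sigma\times\bH_n:\ Q_v(\psi)+\frac\sigma2\|\psi\|^2\le C_1\sigma\|\Pi\psi\|_2^2\Big\}
\]
has the following properties.
\begin{enumerate}
\item The identity of the pair $(U_\sigma\times\bH_n,S_\sigma)$ is homotopic, through maps of this pair, to a map with values in $\cC_\sigma$.
\item On $\cC_\sigma$ we have $\cL_\e\le m+\sigma+\Gamma_F(C_1\sigma)-\frac\sigma4\|\psi\|^2$.
\item There are $c_\sigma>0$ and a continuous map $e_n:U_\sigma\to\bH_n$ such that
\[
\cL_\e(v,\psi+te_n(v))\le b-1-c_\sigma(\|\psi\|^2+t^2)\qquad\text{for }(v,\psi)\in\cC_\sigma,\ t\ge0.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $A_v=(1+|\bD|)^{-1}P_n\cD_v$ be the symmetric operator which represents $Q_v$ on $\bH_n$. It depends continuously on $v$, and its norm is uniformly bounded for $v\in U_\sigma$. Let $T_v=\max\{\sigma-A_v,0\}$, defined by the functional calculus, and put $\psi_t=(1-t)\psi+tT_v\psi$. In an eigenbasis one sees that the form $q=Q_v-\sigma\|\cdot\|^2$ satisfies
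\[
q(\psi_t)\le(1-t)^2q(\psi)+t^2q(T_v\psi),
\]
and that $q(T_v\psi)<0$ if $q(\psi)<0$. So this homotopy preserves $S_\sigma$.

Now let $\psi$ lie in the range of $T_v$. It involves only eigenvalues $\lambda<\sigma$ of $A_v$, and these satisfy $\lambda^2\le\|A_v\|(2\sigma-\lambda)$. Since $\|A_v\psi\|=\|P_n\cD_v\psi\|_*$, Lemma \ref{lem:linear} gives
\[
\|\psi\|^2\le C_2\big(2\sigma\|\psi\|^2-Q_v(\psi)+\|\Pi\psi\|_2^2\big)
\]
with some $C_2\ge1$. Put $C_1=4C_2$ and assume $C_1\sigma\le1$. We can absorb the first term on the right. Using also $Q_v(\psi)\le\sigma\|\psi\|^2$, we obtain
\[
Q_v(\psi)+\sigma\|\psi\|^2\le2\sigma\|\psi\|^2\le C_1\sigma\big(\|\Pi\psi\|_2^2-Q_v(\psi)\big).
\]
Collecting the terms in $Q_v$ and dividing by $1+C_1\sigma\in[1,2]$, we find $(v,\psi)\in\cC_\sigma$.

(2) This follows at once from the definitions of $\cC_\sigma$ and $\Gamma_F$.

(3) Choose an eigenspinor $\xi$ of $\slashed\partial$ with eigenvalue $\lambda\ge2$. Choose a disc on whose closure $\xi\neq0$, so small that $\Pi(v)$ oscillates there by less than $1/(2\sqrt L)$ whenever $E^\alpha(v)\le m+1$. Let $\chi\in C^\infty(M,\R^L)$ be equal to each of the $L$ standard basis vectors on some open subset of this disc. Put
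\[
e(v)=\xi\otimes\Pi(v)\chi.
\]
At the center of the disc, $\Pi(v)$ maps some basis vector to a vector of length at least $1/\sqrt L$. Hence $\|e(v)\|_2^2\ge c_0>0$, uniformly in $v$. The spinor $e=e(v)$ is tangential and uniformly bounded in $W^{1,2}$. Since $\la e_j\cdot\xi,\xi\ra=0$, we have $Q_v(e)=\lambda\|e\|_2^2$.

The form $Q'=Q_v-C_1\sigma\|\Pi\cdot\|_2^2$ therefore satisfies $Q'(e)\ge c_0$ and $|Q'(\eta,e)|\le C\|\Pi\eta\|_2$. Apply \eqref{polar} to $Q'$ and use Young's inequality. For $(v,\psi)\in\cC_\sigma$ this gives
\[
Q_v(\psi+te)-C_3\|\Pi(\psi+te)\|_2^2\le-\frac\sigma2\|\psi\|^2-\frac{c_0}2t^2,
\]
with $C_3$ independent of $\sigma$. Put $e_n(v)=P_ne(v)$. It converges to $e(v)$ in $\bH$ uniformly in $v$, so replacing $e$ by $e_n$ changes the left-hand side by $o(1)(\|\psi\|^2+t^2)$. The claim follows with $b=m+2+\Gamma_F(C_3)$.
\end{proof}

\subsection{A critical value above $m_\theta$}
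\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose small numbers $\sigma_0>\sigma_1>\dots>\sigma_J>0$ successively, so that
\begin{equation}\label{scales}
C_1\sigma_{j+1}<\sigma_j,\qquad\sigma_{j+1}+\Gamma_F(C_1\sigma_{j+1})<\delta(\sigma_j).
\end{equation}
They do not depend on $\e$ or $n$, and neither does $\delta_*=\min_j\delta(\sigma_j)$. Let $b$ be as in Lemma \ref{lem:cone}. We claim that $\cL_{\e,n}$ has a critical value in $[m+\delta_*,b]$ for small $\e$ and large $n$. The theorem then follows from Theorem \ref{thm:limit}.

By \eqref{range} and the monotonicity of the index, there are consecutive numbers $\sigma=\sigma_j$ and $\sigma'=\sigma_{j+1}$ with $i(S_\sigma)=i(S_{\sigma'})=i$. Write $\delta=\delta(\sigma)$, $r=r(\sigma)$, $\cC=\cC_{\sigma'}$ and $\cC^{>\varrho}=\cC\cap\{\|\psi\|>\varrho\}$. By \eqref{scales}, $\cC^{>0}\subset S_\sigma$. By Lemmas \ref{lem:link} and \ref{lem:cone}(1), the inclusion induces a nonzero map
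\begin{equation}\label{nonzero}
H_i(\cC,\cC^{>\varrho})\to H_i(U_\sigma\times\bH_n,S_\sigma)
\end{equation}
for $\varrho=0$. The same holds for every $\varrho>0$, because $\cC$ is invariant under scaling of $\psi$. Let $a$ be as in Subsection \ref{sec:flow}. For large $\varrho$, Lemma \ref{lem:cone}(2) and \eqref{scales} give $(\cC,\cC^{>\varrho})\subset(\cF^{m+\delta},\cF^a)$.

Since $\cF^a\subset\{\|\psi\|>1\}$, excision and Lemma \ref{lem:lower} give homomorphisms
\begin{align*}
H_i(\cF^{m+\delta},\cF^a)&\to H_i\big(\cF^{m+\delta},\ \cF^{m+\delta}\cap\{\|\psi\|>r\}\big)\\
&\cong H_i\big(\cF^{m+\delta}\cap\{\|\psi\|<2r\},\ \cF^{m+\delta}\cap\{r<\|\psi\|<2r\}\big)\\
&\to H_i(U_\sigma\times\bH_n,S_\sigma).
\end{align*}
By the naturality of excision, \eqref{nonzero} factors through their composition. So some class in $H_i(\cC,\cC^{>\varrho})$ is nonzero in $H_i(\cF^{m+\delta},\cF^a)$.

On the other hand, let $\varrho$ and $t_1$ be large. By Lemma \ref{lem:cone}(3), the homotopy $(v,\psi)\mapsto(v,\psi+te_n(v))$, $0\le t\le t_1$, maps $(\cC,\cC^{>\varrho})$ into $(\cF^b,\cF^a)$, and at $t=t_1$ it maps all of $\cC$ into $\cF^a$. So our class vanishes in $H_i(\cF^b,\cF^a)$. The claim now follows from Lemma \ref{lem:deform}(1).
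\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A}]
If $N$ has nonpositive curvature and $\alpha\ge1$, then $E^\alpha$ is convex along geodesic homotopies, and so every $\alpha$-harmonic map in $\theta$ has energy $m_\theta$ \cite[Theorem 5.4]{JZ}. Hence a solution with larger action is nontrivial.
\end{proof}

\subsection{Even perturbations}
Now let $\phi_0$ be any smooth map in $\theta$. Lemmas \ref{lem:V}, \ref{lem:evenlink} and \ref{lem:index}, applied in this order with $b=E^\alpha(\phi_0)+\Gamma_F(\lambda_k)$, give the following result.

\begin{thm}\label{thm:k}
Assume {\rm(F1)--(F5)}, {\rm(C)} and {\rm(S)}. For every $k\ge1$ there is a solution $(\phi_k,\psi_k)$ with $\phi_k\in\theta$ and
\[
\nu(\phi_k,\psi_k)\ge k,\qquad\cL^\alpha(\phi_k,\psi_k)\le E^\alpha(\phi_0)+\Gamma_F(\lambda_k)\le Ck^{\frac\mu{2\mu-4}}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemmas \ref{lem:bound}, \ref{lem:spinor} and \ref{lem:map}, an upper bound for the action of a solution bounds $\|d\phi\|_\infty+\|\psi\|_\infty$. By Lemma \ref{lem:count}, it therefore bounds $\nu$. So the solutions in Theorem \ref{thm:k} satisfy $\cL^\alpha(\phi_k,\psi_k)\to\infty$. If $N$ has nonpositive curvature, all trivial solutions have action $m_\theta$, and (2) follows.

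For general $N$, suppose that $\psi_k=0$. Then Theorem \ref{thm:trivial} gives
\[
k\le\nu(\phi_k,0)\le CE^\alpha(\phi_k)^{1/\alpha}\le Ck^{\frac{\mu}{\alpha(2\mu-4)}}.
\]
The last exponent is less than one exactly when $\mu>4\alpha/(2\alpha-1)$. In that case $\psi_k\not\equiv0$ for all large $k$, which proves (1).

For (3), use Theorem \ref{thm:trivial} to fix $k$ such that $\nu(\phi,0)<k$ for all $\alpha$-harmonic maps with $E^\alpha(\phi)\le E^\alpha(\phi_0)+1$. This choice does not depend on the perturbation. For large $t$ we have $\Gamma_{tF}(\lambda_k)\le1$, and then the solution which Theorem \ref{thm:k} provides for $tF$ is nontrivial.
\end{proof}

\section{Perturbed Dirac-harmonic maps}
In this section we let $\alpha\to1$ in Theorem \ref{thm:k}. We take $1\le\alpha\le9/8$ and use the same constant $C_*$ for all these $\alpha$. The main point is an estimate for $\slashed D_\phi$ which depends on $\phi$ only through its Dirichlet energy. Let $e_\theta$ be the infimum of $\|d\phi\|_2^2$ over $\theta$.

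\begin{lem}\label{lem:dirac}
There is $\delta_0=\delta_0(M,N)>0$ with the following property. Let $\phi\in\theta$ be of class $W^{2,4}$, and assume one of the following:
\begin{enumerate}
\item[(a)] $N$ is a surface of nonpositive curvature and $\|d\phi\|_2^2\le R$;
\item[(b)] $\pi_2(N)=0$ and $\|d\phi\|_2^2\le e_\theta+\delta$, where $0<\delta\le\delta_0$.
\end{enumerate}
Then there is $C$, depending only on $M$, $N$, $\theta$ and on $R$ or $\delta$, such that
\begin{equation}\label{diracest}
\|\psi\|_{\frac{2s}{2-s}}\le C\big(\|\slashed D\psi\|_s+\|\psi\|_s\big)\qquad\text{for }\tfrac43\le s\le\tfrac85
\end{equation}
and all $W^{1,2}$-spinors $\psi$ along $\phi$. In case {\rm(b)} there is also $r>0$, independent of $\phi$, such that
\begin{equation}\label{small}
\int_{B_r(x)}|d\phi|^2\le2\delta\qquad\text{for all }x\in M.
\end{equation}
\end{lem}
\begin{proof}
(a) We use the isoperimetric approach to estimates of Wente type; compare \cite{BG}. Work in an isothermal coordinate disc $B_3$, and lift $\phi$ to the universal cover $\tilde N$. Choose a global orthonormal frame on $\tilde N$, with connection form $\vartheta$, and put $A=\phi^*\vartheta$. In this frame $\slashed D=\slashed\partial+A\cdot J$, where $J$ is the rotation by a right angle in the target. Up to sign, $d\vartheta$ is the curvature form of $\tilde N$. It is bounded, so $dA=\Omega\,dx^1\wedge dx^2$ with $\|\Omega\|_{L^1(B_3)}\le CR$.

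A closed curve of length $\ell$ in $\tilde N$ bounds a geodesic cone of area at most $\ell^2$. By Stokes' theorem, for $x\in B_2$ and $r<1$,
\[
\Big|\int_{B_r(x)}\Omega\Big|\le C\Big(\int_{\partial B_r(x)}|d\phi|\Big)^2\le Cr\int_{\partial B_r(x)}|d\phi|^2.
\]
Let $K(r)$ be a smooth function on $(0,\infty)$ which equals $\frac1{2\pi}\log r$ for $r\le\frac12$ and vanishes for $r\ge1$. On $B_2$, the function
\[
h(x)=\int K(|x-y|)\Omega(y)\,dy=-\int_0^1K'(r)\Big(\int_{B_r(x)}\Omega\Big)dr
\]
satisfies $|h|\le CR$ and $|\Delta h-\Omega|\le CR$. By the Poincar\'e lemma, we can write $A=*dh+d\chi+A_0$ on $B_2$, with $\chi$ Lipschitz and $|A_0|\le CR$.

Let $I$ be Clifford multiplication by $e_1\cdot e_2$. It commutes with $J$, anticommutes with Clifford multiplication by vectors, and satisfies $(*dh)\cdot{}=-dh\cdot I$. Hence
\[
\slashed\partial\big(e^{\chi J-hIJ}\psi\big)=e^{\chi J+hIJ}\big(\slashed D\psi-A_0\cdot J\psi\big).
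\]
The exponentials and their inverses have norm at most $e^{|h|}$. The interior $L^s$-estimate for $\slashed\partial$ and the Sobolev inequality now bound $\psi$ on $B_1$ by the right-hand side of \eqref{diracest}. Finitely many such discs cover $M$.

(b) By the Courant-Lebesgue lemma, there is a circle about $x$, with radius between $r$ and $\sqrt r$, on which the angular derivative of $\phi$ has squared $L^2(S^1)$-norm at most $C/|\log r|$. Inside this circle, replace $\phi$ by the projection to $N$ of the harmonic extension of its boundary values. For small $r$ this is well defined and has energy at most $C/|\log r|$. The new map lies in $\theta$, because $\pi_2(N)=0$. Hence $\int_{B_r(x)}|d\phi|^2\le\delta+C/|\log r|$, which gives \eqref{small}.

We have $|\bD\psi|\le|\slashed D\psi|+C|d\phi||\psi|$. For a cut-off function $\zeta$ supported in $B_r(x)$, the $L^s$-estimate for $\bD$ and \eqref{small} give
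\[
\|\zeta\psi\|_{\frac{2s}{2-s}}\le C(M,N)\sqrt\delta\,\|\zeta\psi\|_{\frac{2s}{2-s}}+C_\zeta\big(\|\slashed D\psi\|_s+\|\psi\|_s\big).
\]
For small $\delta_0$ we absorb the first term, and then we sum over a partition of unity.
\end{proof}

\begin{lem}\label{lem:uniform}
Let $1\le\alpha\le9/8$, and let $(\phi,\psi)$ be a solution of class $W^{2,4}\times W^{1,4}$ with $\phi\in\theta$ and $\cL^\alpha(\phi,\psi)\le b$. Assume that $N$ is a surface of nonpositive curvature, or that {\rm(b)} holds with $\delta=\delta(M,N)$ small enough. Then $\|\phi\|_{W^{2,2}}+\|\psi\|_{W^{1,4}}+\nu(\phi,\psi)\le C$, where $C$ is independent of $\alpha$ and of the solution.
\end{lem}
\begin{proof}
As in \eqref{identity}, the quantities $\|d\phi\|_2$, $\|\psi\|_\mu$ and $\|\la F_\psi,\psi\ra\|_1$ are bounded. Then \eqref{diracest} with $s=4/3$ and \eqref{Cint} bound $\|\psi\|_4$. If $\psi$ is bounded in $L^\ell$ with $4\le\ell<8$, we apply \eqref{diracest} with $s=\min\{\ell/(p-1),8/5\}$. This either bounds $\|\psi\|_8$ or lowers $1/\ell$ by at least $1-p/4$. So $\|\psi\|_8$ is bounded.

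By \eqref{el1}, the tension field satisfies
\[
|\tau|\le\tfrac14|\nabla d\phi|+C\big(1+|\psi|^4+|\psi|^2|d\phi|\big).
\]
Since $\|d\phi\|_4^2\le C(1+\|\nabla d\phi\|_2)$, it follows that $\|\tau\|_2^2\le\frac14\|\nabla d\phi\|_2^2+C$. The integrated Bochner formula gives
\[
\|\nabla d\phi\|_2^2\le\|\tau\|_2^2+C\|d\phi\|_2^2+C_N\|d\phi\|_4^4,
\]
where $C_N=0$ if $N$ has nonpositive curvature. In case (b), the local form of Ladyzhenskaya's inequality \cite[Lemma 3.1]{St} and \eqref{small} give
\[
\|d\phi\|_4^4\le C(M)\,\delta\big(\|\nabla d\phi\|_2^2+r^{-2}\|d\phi\|_2^2\big),
\]
and for small $\delta$ the first term can be absorbed. In both cases $\phi$ is bounded in $W^{2,2}$, hence in every $W^{1,s}$. Lemma \ref{lem:spinor}, applied with $2$ in place of $\alpha$, bounds $\psi$ in $W^{1,4}$. Finally, Lemma \ref{lem:count} bounds $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
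(1) Fix $\phi_0$ and $k$. For $\alpha>1$, Theorem \ref{thm:k} gives solutions with $\nu\ge k$ whose action stays bounded as $\alpha\to1$. By Theorem \ref{thm:reg} and Lemma \ref{lem:uniform}, a subsequence converges in $W^{1,s}\times(\bH\cap C^0)$ for all $s<\infty$. The limit $(\phi_k,\psi_k)$ solves \eqref{el1} and \eqref{el2} with $\alpha=1$, and $\phi_k\in\theta$. Since $\Delta\phi_k$ and $\bD\psi_k$ lie in every $L^s$, it has the stated regularity. By Lemma \ref{lem:count}, $\nu(\phi_k,\psi_k)\ge k$. Lemma \ref{lem:uniform} with $\alpha=1$ now shows that $\cL^1(\phi_k,\psi_k)\to\infty$. All harmonic maps in $\theta$ have the same energy, so $\psi_k\not\equiv0$ for large $k$.

(2) Let $\delta$ be as in Lemma \ref{lem:uniform}. By that lemma, there is $k$ such that $\nu(\phi,0)<k$ for all smooth harmonic maps $\phi\in\theta$ with $\|d\phi\|_2^2\le e_\theta+\delta$. Neither $\delta$ nor $k$ depends on the perturbation. Choose $\phi_0$ with $\|d\phi_0\|_2^2\le e_\theta+\delta/4$, and then $t_0$ such that $\Gamma_{tF}(\lambda_k)\le\delta/8$ for $t\ge t_0$.

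Fix such a $t$, and let $(\phi_\alpha,\psi_\alpha)$ be the solutions which Theorem \ref{thm:k} provides for $tF$ and this $k$. Since $\la F_\psi,\psi\ra\ge2F$, the identity in \eqref{identity} gives
\[
E^1(\phi_\alpha)\le E^\alpha(\phi_\alpha)\le\cL^\alpha(\phi_\alpha,\psi_\alpha)\le E^\alpha(\phi_0)+\delta/8.
\]
So $\|d\phi_\alpha\|_2^2\le e_\theta+\delta$ when $\alpha$ is close to $1$, and Lemma \ref{lem:uniform} applies. As in (1), we obtain a solution $(\phi,\psi)$ for $\alpha=1$ with $\phi\in\theta$, $\|d\phi\|_2^2\le e_\theta+\delta$ and $\nu(\phi,\psi)\ge k$. By the choice of $k$, it is nontrivial.
\end{proof}

\end{document}
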